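\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\proof{\smallskip\noindent {\it Proof --- \ }}
\def\proofof#1{\smallskip\noindent {\it Proof of #1 --- \ }}
\def\endproof{\hfill$\square$\medskip}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\CC{\mathrm{C}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\GL{\mathrm{GL}}
\def\Sym{\mathrm{Sym}}
\def\Hilb{\mathrm{Hilb}}
\def\sgn{\mathrm{sgn}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\gl{\mathfrak{gl}}
\def\pa{\partial}
\def\Ext{{\textstyle\bigwedge}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Algebras of Chern Forms on Two-Step Flag Manifolds]
{Algebras of Chern Forms\\ on Two-Step Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

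\begin{document}

\begin{abstract}
Let $E_1$ and $E_2$ be two of the tautological hermitian bundles, of arbitrary
ranks, on a partial flag manifold. We find all polynomial relations among their
Chern forms and the Hilbert polynomial of the algebra that these forms
generate. Its dimension equals the number of nonisomorphic irreducible summands
of a spin module. For two-step flag manifolds on which one tautological bundle
is a line bundle, this determines the whole algebra of Chern forms, and the
dimension is a trinomial coefficient. The proofs rest on a more general theorem
about polynomials whose derivatives lie in the coinvariant ideal of the
symmetric group.
\end{abstract}

\maketitle

\section{Partial Flag Manifolds}

This section sets up the notation for characteristic forms on a manifold $G/P$
and records the curvature of the tautological bundles.
\medskip

Let $P$ be a parabolic subgroup of a connected complex reductive group $G$.
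Choose a maximal compact subgroup $K\subset G$, and let $L$ be the Levi
subgroup that complexifies $K\cap P$. Then $X=G/P=K/(K\cap L)$. Let $\fm$ be
the orthogonal complement of the Lie algebra $\fl$ of $L$ with respect to a
nondegenerate invariant symmetric form. We have $\fm=U\oplus U^*$, where $U$ is
the nilradical of the Lie algebra of $P$. The principal bundle $K\to X$ carries
a canonical invariant connection, with curvature $\Theta(y,z)=-[y,z]_\fl$ for
$y,z\in\fm$. The values of the invariant polynomials on $\Theta$ form a graded
algebra $\CC(X)$ of closed differential forms. It maps onto the cohomology ring
of $X$. We assign degree $d$ to a $2d$-form.

This algebra depends only on the representation $U$. Indeed, let $U$ be any
finite-dimensional representation of a connected reductive group $L$, with dual
bases $u_a$ and $u^a$ in $U$ and $U^*$. The formula
$$
\gamma(\xi)=\sum_a (\xi u_a)\wedge u^a,\qquad \xi\in\fl,
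$$
defines a homomorphism $\gamma:\Sym(\fl)\to\Ext(U\oplus U^*)$. Put
$\cC(L,U)=\gamma(\Sym(\fl)^L)$. Since $(\xi,\Theta(y,z))=-([\xi,y],z)$, we have
$\CC(X)\cong\cC(L,U)$ when $U$ is the nilradical.

If $L$ is a torus, the Hilbert polynomial and the relations of $\cC(L,U)$ were
found by Postnikov, Shapiro, and Shapiro~\cite{PSS}. This covers $X=G/B$. They
asked for an extension to $G/P$; for the special linear group the same question
is Problem~1 in~\cite{SS}.
\medskip

Take $G=\GL_d$. Then $X$ is the manifold of orthogonal decompositions
$\C^d=E_1\oplus\cdots\oplus E_r$ with summands of given dimensions. The
summands form the {\it tautological bundles}, which are the successive
quotients of the universal flag. The algebra $\CC(X)$ is generated by their
Chern forms. Write the Maurer--Cartan form of the unitary group as a block
matrix $\omega=(\omega_{ij})_{i,j=1}^r$. Its entries are linearly independent
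one-forms, and $\omega_{ii}$ is the connection form of $E_i$. The equation
$d\omega=-\omega\wedge\omega$ gives the following standard formula,
cf.~\cite{GS}.

\begin{proposition}
\label{pr:curv}
The curvature matrix of $E_i$ is
$\Theta_i=-\sum_{j\ne i}\omega_{ij}\wedge\omega_{ji}$.
\end{proposition}

We study the algebra $\CC_{n,m,k}$ generated by the Chern forms of any two of
these bundles, say $E_1$ and $E_2$. Here
$$
n=\mathrm{rk}\,E_1,\qquad m=\mathrm{rk}\,E_2,\qquad k=d-n-m.
$$
By Proposition~\ref{pr:curv} it depends only on these three numbers. Thus we
may assume that $r=3$, that is, $X$ is a manifold of two-step flags. In that
case $\CC_{n,m,k}$ already maps onto the cohomology of $X$. If $k=1$, it is the
whole of $\CC(X)$, because the three first Chern forms add up to zero.

\section{Main Results}

We write $[a]=1+q+\cdots+q^{a-1}$ and use the corresponding Gaussian binomial
coefficients. Partitions are allowed to have zero parts. Throughout, $N=n+m$.

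Let $\alpha$ and $\beta$ be partitions with $n$ and $m$ parts. We {\it burn}
the pair $(\alpha,\beta)$ as follows. Start with $b=0$. A step applied to a
partition deletes its parts that are at most $b$, subtracts $b+1$ from the
other parts, and then replaces $b$ by the number of parts just deleted. A
{\it round} is a step applied to $\alpha$ followed by a step applied to
$\beta$.

For a sequence $a=(a_0,\dots,a_{2k+1})$ of nonnegative integers, put
$$
e(a)=\sum_s\lfloor s/2\rfloor\,a_s+
\sum_{\substack{t-s\ge3\\ t-s\ \mathrm{odd}}}a_sa_t,
\qquad
F_a(q)=q^{e(a)}\prod_{s=1}^{2k+1}\qb{a_{s-1}+a_s}{a_s}.
$$
Let $F(q)$ be the sum of the $F_a(q)$ over all $a$ such that
\begin{equation}
\label{eq:a}
a_0+a_2+\cdots+a_{2k}=n,\qquad a_1+a_3+\cdots+a_{2k+1}=m.
\end{equation}

\begin{theorem}
\label{th:main}
The Hilbert polynomial of $\CC_{n,m,k}$ is $F(q)$. Equivalently, the dimension
of its component of degree $j$ is the number of pairs $(\alpha,\beta)$ with
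$|\alpha|+|\beta|=j$ of which nothing remains after $k+1$ rounds.
\end{theorem}

For $k=0$ the condition says that $\alpha=0$ and that $\beta$ fits in an
$m\times n$ rectangle. This gives the Betti numbers of the Grassmannian.
\medskip

Next we describe the relations. Let $R=\C[x_1,\dots,x_N]$, let $I\subset R$ be
the ideal generated by the power sums $p_1,\dots,p_N$, and let $H=R/I$. The
group $W=S_n\times S_m$ permutes the first $n$ and the last $m$ variables. Let
$\Delta$ be the product of the Vandermonde determinants in these two groups of
variables. A polynomial $f\in R^W$ is the restriction to diagonal matrices of a
unique invariant polynomial on $\gl_n\oplus\gl_m$. Hence it defines a form
$f(\Theta_1,\Theta_2)$, and every element of $\CC_{n,m,k}$ arises in this way.
For $\nu\in\Z_{\ge0}^N$, write $\pa^\nu=\pa_1^{\nu_1}\cdots\pa_N^{\nu_N}$.

\begin{theorem}
\label{th:rel}
Let $f\in R^W$. The form $f(\Theta_1,\Theta_2)$ is zero if and only if
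$$
\pa^\nu(\Delta f)\in I\quad\textrm{for all }\ \nu\in\{0,1,\dots,k\}^N.
$$
\end{theorem}

The dimension of the algebra has a meaning in representation theory. Denote by
$t(L,U)$ the number of nonisomorphic irreducible summands of the spin module
$\Ext U$. Note that $\CC_{n,m,k}\cong\cC(L,U)$ for
\begin{equation}
\label{eq:U}
L=\GL(V_1)\times\GL(V_2),\qquad
U=(V_1\otimes V_2^*)\oplus(V_1\oplus V_2)^{\oplus k},
\end{equation}
where $V_1=\C^n$ and $V_2=\C^m$. Let $\Pi\subset\Z^N$ be the set of
permutations of $(0,1,\dots,N-1)$. Let $\Omega$ be the set of points
$x\in\Pi+\{0,\dots,k\}^N$ with $x_1>\cdots>x_n$ and $x_{n+1}>\cdots>x_N$.

\begin{theorem}
\label{th:spin}
For any connected reductive group $L$ and any representation $U$, in particular
for any $G/P$, we have $\dim\cC(L,U)\le t(L,U)$. In the case~\eqref{eq:U},
$$
\dim\CC_{n,m,k}=t(L,U)=|\Omega|.
$$
\end{theorem}

Behind these theorems is a more general statement about the ideal $I$. For
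$\nu\in\Z_{\ge0}^N$, consider the distinct integers $z_i=z_i(\nu)=N\nu_i+i$.
Call $(i,j)$ an {\it inversion} of $\nu$ if $z_i-z_j>N$. This means that either
$\nu_i\ge\nu_j+2$, or $\nu_i=\nu_j+1$ and $i>j$. Let $b_i$ be the number of $j$
with $0<z_i-z_j<N$, and put
$$
g_\nu=\prod_{\textrm{inversions }(i,j)}(x_i-x_j),\qquad
Q_\nu(q)=q^{|\nu|+\deg g_\nu}\prod_{i=1}^N\,[b_i+1].
$$
A {\it move} replaces $\nu$ by $\nu-\varepsilon_i+\varepsilon_j$, where $(i,j)$
is an inversion and the $\varepsilon_i$ are the unit vectors. It decreases the
pair $(\sum\nu_i^2,\sum i\nu_i)$ lexicographically. Hence there are linear
orders $\prec$ on $\Z_{\ge0}^N$ such that $\mu\prec\nu$ whenever $|\mu|<|\nu|$
or $\mu$ is obtained from $\nu$ by a move. We call them {\it admissible}. A
finite set $M\subset\Z_{\ge0}^N$ is {\it saturated} if it is closed under moves
and under decreasing a positive coordinate by one. Examples are the cubes
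$\{0,\dots,k\}^N$ and the simplices $|\nu|\le k$. Such a set defines an ideal
$$
J_M=\{f\in R\mid \pa^\nu f\in I\textrm{ for all }\nu\in M\}.
$$

\begin{theorem}
\label{th:der}
{\rm (a)} For any admissible order and any $\nu$, the subspace
$$
\fa_\nu=\{\pa^\nu f\bmod I\ \mid\ f\in R,\ \pa^\mu f\in I
\textrm{ for all }\mu\prec\nu\}
$$
of $H$ is the principal ideal $g_\nu H$.

\noindent
{\rm (b)} For a saturated set $M$, the Hilbert polynomial of $R/J_M$ is
$\sum_{\nu\in M}Q_\nu(q)$. The ideal $J_M$ is spanned by the top degree
components of the polynomials that vanish on $\Pi+M$.
\end{theorem}

Counting the points of $\Omega$ gives all the dimensions at once.

\begin{corollary}
For every $k\ge0$,
$$
\sum_{n,m\ge0}\dim\CC_{n,m,k}\;u^nv^m=
\prod_{j=1}^{k+1}\Bigl(1-u-v-2\sqrt{uv}\,\cos\frac{\pi j}{k+2}\Bigr)^{-1}.
$$
In particular, if the tautological bundles on $X$ have ranks $n$, $m$, and $1$,
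in any order, then $\dim\CC(X)$ is the coefficient of $z^{2n+1}$ in
$(1+z+z^2)^{n+m+1}$.
\end{corollary}

For instance, the ranks $2,2,1$ give the Hilbert function
$(1,2,5,8,12,11,8,3,1)$. The dimension is $51$, while the cohomology has
dimension $30$.

\proof
An integer point lies in $\Pi+\{0,\dots,k\}^N$ exactly when its $i$-th smallest
coordinate lies in $[i-1,\,i-1+k]$ for all $i$. Equivalently, the numbers
$\eta_l=l-\#\{i\mid x_i<l\}$, $0\le l\le N+k$, form a walk from $0$ to $k$ that
stays in $[0,k]$. For a point of $\Omega$ the step $\eta_{l+1}-\eta_l$ is $1$,
$0$, or $-1$, according as $l$ occurs in neither, one, or both groups of
coordinates. Let $T$ be the tridiagonal $(k+1)\times(k+1)$ matrix with $1$
above the diagonal, $u+v$ on it, and $uv$ below it. By Theorem~\ref{th:spin}
the generating function is the upper right entry of $(1-T)^{-1}$, which is
$1/\det(1-T)$. The eigenvalues of $T$ are
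$u+v+2\sqrt{uv}\cos(\pi j/(k+2))$.

For $k=1$, substitute $u=z^2s$ and $v=s$. The coefficient of $s^N$ is
$\bigl((1+z+z^2)^{N+1}-(1-z+z^2)^{N+1}\bigr)/2z$. Its coefficient of $z^{2n}$
is the stated number.
\endproof

\section{Hessenberg Ideals and Proof of Theorem~\ref{th:der}}

The algebra $H$ satisfies Poincar\'e duality, and its top component is the sign
representation of $S_N$. In particular, every ideal of $H$ is the annihilator
of its annihilator.

We begin with a known lemma~\cite{AHHM,AHMMS} and include its short proof. Let
$y_1,\dots,y_N$ be the variables of $R$ listed in any order. A {\it Hessenberg
function} is a nondecreasing map $h$ of $\{1,\dots,N\}$ to itself with
$h(j)\ge j$. Put
$$
g_h=\prod_{r>h(j)}(y_j-y_r),\qquad
f_{i,j}=\sum_{l=1}^j y_l\prod_{r=j+1}^i(y_l-y_r)\quad(i\ge j\ge0).
$$

\begin{lemma}
\label{le:hess}
The ideal $I:g_h$ is generated by $f_{h(1),1},\dots,f_{h(N),N}$. The Hilbert
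polynomial of $g_hH$ is $q^{\deg g_h}\prod_j[h(j)-j+1]$.
\end{lemma}

\proof
Let $I_h$ be the ideal with these generators. For $i>j\ge1$ we have
\begin{equation}
\label{eq:rec}
f_{i,j}=f_{i-1,j-1}+(y_j-y_i)f_{i-1,j}.
\end{equation}
By induction, $f_{i,j}\in(f_{h(1),1},\dots,f_{h(j),j})$ whenever $i\ge h(j)$.

The sum defining $f_{N,j}$ may be extended over all $l$. Hence $f_{N,j}$ equals
$p_{N-j+1}$ modulo $p_1,\dots,p_{N-j}$, and $I_h=I$ when $h$ is identically
$N$. For any other $h$, take the largest $j$ with $h(j)<N$, and let $h'$ be
obtained by raising $h(j)$ by one. Then $g_h=\ell g_{h'}$, where
$\ell=y_j-y_{h(j)+1}$. Let $\fb$ be generated by the $f_{h(l),l}$ with
$l\ne j$. By~\eqref{eq:rec},
$$
I_{h'}=\fb+(\ell f_{h(j),j}),\qquad I_h=\fb+(f_{h(j),j}).
$$
We may assume that $I_{h'}=I:g_{h'}$. This ideal has finite codimension, so its
$N$ generators form a regular sequence. Thus $\ell$ is not a zero divisor
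modulo $\fb$, and $I_h=I_{h'}:\ell=I:g_h$. Finally, $R/I_h$ is a complete
intersection of forms of degrees $h(j)-j+1$.
\endproof

Given $\nu$, list the variables in order of decreasing $z_i(\nu)$. If $x_i$ is
in position $j$, set $h(j)=j+b_i$. This is a Hessenberg function, and
$g_h=g_\nu$. Therefore
\begin{equation}
\label{eq:Q}
q^{|\nu|}\,\Hilb(g_\nu H)=Q_\nu(q).
\end{equation}

Call a pair $(w,\nu)\in\Pi\times\Z_{\ge0}^N$ {\it reduced} if $\nu$ has no
inversion $(i,j)$ with $w_j=w_i+1$.

\begin{lemma}
\label{le:upper}
Let $M$ be saturated. Every point of $\Pi+M$ equals $w+\nu$ for a reduced pair
with $\nu\in M$. The top degree component of any polynomial vanishing on
$\Pi+M$ lies in $J_M$, and
$$
\dim R/J_M\ \le\ |\Pi+M|\ \le\ \sum_{\nu\in M}Q_\nu(1).
$$
\end{lemma}

\proof
If $(i,j)$ is an inversion and $w_j=w_i+1$, exchange $w_i$ and $w_j$ and apply
the move $(i,j)$ to $\nu$. This preserves $w+\nu$, and the process terminates
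in a reduced pair.

Fix $\nu$, and encode $w$ by the word that lists the indices in order of
increasing $w_i$. The pair is reduced when no two consecutive letters $i,j$
have $z_i-z_j>N$. Deleting the letter $i$ with the largest $z_i$ preserves this
property. That letter can be put back at the end, or just before one of the
$b_i$ letters $j$ with $z_i-z_j<N$. So there are $\prod(b_i+1)=Q_\nu(1)$ such
words. This proves the second inequality.

The top degree components of the polynomials vanishing on a finite set $Z$ span
an ideal of codimension $|Z|$. For $Z=\Pi$ this ideal contains $I$, and hence
equals $I$. Suppose that $\Phi$ vanishes on $\Pi+M$ and has top component $f$.
For $\nu\in M$, the forward difference of $\Phi$ of multi-order $\nu$ vanishes
on $\Pi$. It equals $\pa^\nu f$ plus terms of degree less than $\deg f-|\nu|$.
Hence $\pa^\nu f\in I$. Thus $f\in J_M$, and the first inequality follows.
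\endproof

The next lemma deals with squarefree derivatives. For a subset $S$ of
$\{1,\dots,N\}$ with indicator vector $1_S$, write $\pa_S=\pa^{1_S}$ and
$$
g_S=g_{1_S}=\prod_{i\in S,\ j\notin S,\ j<i}(x_i-x_j).
$$
For $S=\{s_1<\cdots<s_c\}$ and $T=\{t_1<\cdots<t_c\}$, write $T\le S$ if
$t_a\le s_a$ for all $a$. This holds exactly when $T$ is obtained from $S$ by
repeatedly replacing an element by a smaller non-element. We also write $T<S$
whenever $|T|<|S|$. This is a partial order on all subsets.

\begin{lemma}
\label{le:cube}
If $u\in R$ and $\pa_Tu\in I$ for all $T<S$, then $\pa_Su\in I+(g_S)$.
\end{lemma}

\proof
We first construct, for every $S$, a polynomial $f_S\in I^{|S|}$ such that
\begin{equation}
\label{eq:tri}
\pa_Tf_S\in I\ \textrm{ unless }T\ge S,\qquad \pa_Sf_S\equiv g_S\pmod I.
\end{equation}
Let $c=|S|$. Derivatives of order less than $c$ map $I^c$ into $I$. For
$|T|=c$, the Leibniz rule gives
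$$
\pa_T(p_{r_1+1}\cdots p_{r_c+1})\equiv
\prod_a(r_a+1)\sum_{\sigma\in S_c}\prod_a x_{t_{\sigma(a)}}^{r_a}\pmod I.
$$
Consequently, for any symmetric polynomial $\varphi(v_1,\dots,v_c)$ with
coefficients in $R$, there is $f\in I^c$ with
$\pa_Tf\equiv\varphi(x_{t_1},\dots,x_{t_c})$ for all $T$ of size $c$. Let $f_S$
correspond to the factorial Schur polynomial
$$
\varphi=\det\Bigl(\,\prod_{j<s_a}(v_b-x_j)\Bigr)_{a,b=1}^c
\Big/\prod_{a<b}(v_b-v_a).
$$
After the substitution $v_b=x_{t_b}$, the entry $(a,b)$ vanishes if $t_b<s_a$.
So the determinant vanishes unless $T\ge S$. For $T=S$ the matrix is
triangular, and the quotient is $g_S$. This proves~\eqref{eq:tri}.

Choose subspaces $A_S\subset R$ that multiplication by $g_S$ maps
isomorphically onto $g_SH$. For $p\in A_S$ we have
$\pa_T(pf_S)\equiv p\,\pa_Tf_S$ whenever $|T|\le|S|$. By~\eqref{eq:tri}, the
map
$$
\bigoplus_S A_S\longrightarrow R/J_M,\qquad (p_S)\mapsto\sum_Sp_Sf_S,
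\qquad M=\{0,1\}^N,
$$
is injective. By~\eqref{eq:Q} and Lemma~\ref{le:upper}, it is bijective. Write
$u\equiv\sum p_Tf_T$ modulo $J_M$. Induction on $T$, using~\eqref{eq:tri} and
the hypothesis, gives $p_T=0$ for all $T<S$. Hence $\pa_Su\equiv p_Sg_S$ modulo
$I$.
\endproof

Since $I$ is stable under permutations, Lemma~\ref{le:cube} holds for any
linear ordering of the indices. We apply it with several orderings at once.

\begin{lemma}
\label{le:incl}
For any admissible order, $\fa_\nu\subseteq g_\nu H$.
\end{lemma}

\proof
Suppose that $\pa^\mu f\in I$ for all $\mu\prec\nu$. Let $h$ and
$y_1,\dots,y_N$ be associated with $\nu$ as above. By Lemma~\ref{le:hess} and
Poincar\'e duality, it suffices to show that $f_{h(j),j}\,\pa^\nu f\in I$ for
every $j$.

If $h(j)=N$, then $f_{h(j),j}\in I$. Otherwise let $S$ be the set of indices of
the variables in positions $1,\dots,j$. Each of them is the first member of an
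inversion, so $\kappa=\nu-1_S$ is nonnegative. Order the indices by the numbers
$z_i(\kappa)$. For $i\in T$ and $l\notin T$, the inequality
$z_i(\kappa)>z_l(\kappa)$ says precisely that $(i,l)$ is an inversion of
$\kappa+1_T$. Thus, for this ordering, $T<S$ implies $\kappa+1_T\prec\nu$.

Lemma~\ref{le:cube}, applied to $u=\pa^\kappa f$, now shows that $\pa^\nu f$ is
a multiple, modulo $I$, of the product of $x_i-x_l$ over the inversions $(i,l)$
of $\nu$ with $i\in S$ and $l\notin S$. This product is $g_{h'}$ for the
Hessenberg function
$$
h'(p)=\max(h(p),j)\ \textrm{ if }p\le j,\qquad h'(p)=N\ \textrm{ if }p>j.
$$
Since $h'(j)=h(j)$, Lemma~\ref{le:hess} gives $f_{h(j),j}\,g_{h'}\in I$.
\endproof

The opposite inclusion will come from a count.

\begin{lemma}
\label{le:burn}
{\rm (a)} The polynomial $F(q)$ is the generating function, by
$|\alpha|+|\beta|$, of the pairs of partitions in Theorem~\ref{th:main}.

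\noindent
{\rm (b)} The sum of $Q_\nu(q)$ over all $\nu\in\Z_{\ge0}^N$ is $(1-q)^{-N}$.
\end{lemma}

\proof
We extend burning to $r$ partitions, numbered by the residues modulo $r$. At
step $s=0,1,2,\dots$ put $B_s=a_{s-1}+\cdots+a_{s-r+1}$, where $a_t=0$ for
$t<0$. In the partition numbered $s\bmod r$, delete the parts that are at most
$B_s$, let $a_s$ be their number, and subtract $B_s+1$ from the others. All
parts are eventually deleted. The number of parts decreased at step $s$ is
$a_{s+r}+a_{s+2r}+\cdots$.

The original partitions can be recovered from the sequence $(a_s)$ and the
lists of deleted parts. The list at step $s$ is an arbitrary partition with
$a_s$ parts not exceeding $B_s$. So the tuples with a given sequence $(a_s)$
have the generating function
\begin{equation}
\label{eq:burn}
\prod_{s\ge0}q^{(B_s+1)(a_{s+r}+a_{s+2r}+\cdots)}\qb{B_s+a_s}{a_s}.
\end{equation}
For $r=2$ and $a_s=0$ for $s>2k+1$, this is $F_a(q)$, which proves (a).

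For (b), take $r=N$ partitions with one part each. The sequences $(a_s)$
correspond to the vectors $\nu$, by the rule that $a_s=1$ exactly when
$s=z_i(\nu)-1$ for some $i$. The binomial coefficient at that step is
$[b_i+1]$. The exponent of $q$ in~\eqref{eq:burn} is
$$
\sum_i\sum_{t=1}^{\nu_i}\bigl(1+\#\{j\mid tN<z_i-z_j<(t+1)N\}\bigr)
=|\nu|+\deg g_\nu.
$$
Hence~\eqref{eq:burn} equals $Q_\nu(q)$. All tuples together have the
generating function $(1-q)^{-N}$.
\endproof

\proofof{Theorem~\ref{th:der}}
The graded subspaces
$R_\nu=\{f\mid\pa^\mu f\in I\textrm{ for all }\mu\prec\nu\}$ form a decreasing
filtration of $R$. Its successive quotients are the $\fa_\nu$, with degrees
shifted by $|\nu|$. A nonzero form of degree $j$ has a derivative of order $j$
that is a nonzero constant, so it does not lie in $R_\nu$ when $|\nu|>j$. By
Lemma~\ref{le:incl}, formula~\eqref{eq:Q}, and Lemma~\ref{le:burn}, we have,
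coefficient by coefficient,
$$
(1-q)^{-N}=\sum_\nu q^{|\nu|}\,\Hilb(\fa_\nu)\ \le\ \sum_\nu Q_\nu(q)
=(1-q)^{-N}.
$$
Therefore every inclusion $\fa_\nu\subseteq g_\nu H$ is an equality. This is
(a).

For each $\nu\in M$, lift a homogeneous basis of $\fa_\nu$ to homogeneous
elements of $R_\nu$. These lifts are independent modulo $J_M$: to a linear
combination apply $\pa^\nu$ for the least $\nu$ that occurs in it. So
$\Hilb(R/J_M)\ge\sum_{\nu\in M}Q_\nu(q)$. Both inequalities in
Lemma~\ref{le:upper} must then be equalities, and (b) follows.
\endproof

\section{Proof of Theorems~\ref{th:main}, \ref{th:rel}, and~\ref{th:spin}}

Let $J\subset R^W$ be the set of all $f$ such that $\Delta f\in J_M$, where
$M=\{0,\dots,k\}^N$. With $L$ and $U$ as in~\eqref{eq:U}, we will establish
the chain of inequalities
\begin{equation}
\label{eq:chain}
F(1)\ \le\ \dim R^W/J\ \le\ \dim\CC_{n,m,k}\ \le\ t(L,U)\ \le\ |\Omega|\
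\le\ F(1).
\end{equation}
We start with the middle one, which holds in general.

\begin{lemma}
\label{le:cliff}
For all $L$ and $U$, we have $\dim\cC(L,U)\le t(L,U)$.
\end{lemma}

\proof
The algebra $\mathrm{End}(\Ext U)$ is the Clifford algebra generated by
exterior multiplications by elements of $U$ and contractions with elements of
$U^*$. Filter it by degree in these generators. The associated graded algebra
is $\Ext(U\oplus U^*)$, and $\xi\in\fl$ acts by an operator of degree at most
two with symbol $\gamma(\xi)$.

For $f\in\Sym^j(\fl)^L$, the symmetrization of $f$ is central in the enveloping
algebra. It acts on $\Ext U$ by an operator of degree at most $2j$ with symbol
$\gamma(f)$. A homogeneous basis of $\cC(L,U)$ thus lifts to linearly
independent operators, each of which is a scalar on every isotypic component.
The space of such operators has dimension $t(L,U)$.
\endproof

For $\nu\in M$, define the {\it level} of an index $i$ to be $s_i=2\nu_i$ if
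$i\le n$, and $s_i=2\nu_i+1$ if $i>n$. Let $a_s$ be the number of indices of
level $s$, with $a_{-1}=0$. The $W$-orbits in $M$ correspond in this way to the
sequences satisfying~\eqref{eq:a}. Directly from the definitions,
\begin{equation}
\label{eq:level}
\begin{array}{l}
\textrm{if $s_i-s_j\ge2$, then either $(i,j)$ is an inversion, or}\\
\textrm{$i<j$ belong to the same group and $\nu_i=\nu_j+1$.}
\end{array}
\end{equation}

\begin{lemma}
\label{le:types}
In the case~\eqref{eq:U}, we have $t(L,U)\le|\Omega|\le F(1)$.
\end{lemma}

\proof
By the dual Cauchy formula, the highest weights of $\Ext(V_1\otimes V_2^*)$ are
$(\lambda_1,\dots,\lambda_n,-\lambda'_m,\dots,-\lambda'_1)$. Here $\lambda$
runs over the partitions in an $n\times m$ rectangle, and $\lambda'$ is the
conjugate partition. After adding
$$
\delta=(n-1,\dots,1,0,\ N-1,\dots,n+1,n)
$$
each of these weights becomes a point of $\Pi$, see~\cite[I.1.7]{Mac}. A
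highest weight of a tensor product is a highest weight of the first factor plus
a weight of the second. The weights of $\Ext((V_1\oplus V_2)^{\oplus k})$ lie
in $M$. Hence adding $\delta$ embeds the set of highest weights of $\Ext U$
in $\Omega$.

Write $x\in\Omega$ as $w+\nu$ for a reduced pair with $\nu\in M$, and list the
levels $s_i$ in order of increasing $w_i$. This word determines $x$: a letter
$s$ in position $p=0,\dots,N-1$ contributes the coordinate
$p+\lfloor s/2\rfloor$ to the group given by the parity of $s$.

No letter of the word exceeds the next one by two or more. Indeed, let
$w_j=w_i+1$. The first case in~\eqref{eq:level} is excluded because the pair is
reduced, and the second would give $x_i=x_j$ within one group. We count the
words with this property and with $a_s$ letters $s$ by inserting the letters in
increasing order. The letters $s$ must be placed, in runs, just before letters
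$s-1$ or at the end. This can be done in $\binom{a_{s-1}+a_s}{a_s}$ ways. So
there are $F_a(1)$ such words, and $|\Omega|\le F(1)$.
\endproof

\begin{lemma}
\label{le:lower}
We have $\Hilb(R^W/J)\ge F(q)$, coefficient by coefficient.
\end{lemma}

\proof
Order the $W$-orbits in $\Z_{\ge0}^N$ lexicographically by
$(|\nu|,\sum\nu_i^2,\sum_{i>n}\nu_i)$, and order the points of each orbit by
$\sum i\nu_i$, breaking all ties arbitrarily. A move with $\nu_i\ge\nu_j+2$
lowers $\sum\nu_i^2$. Any other move exchanges $\nu_i$ and $\nu_j$; it either
lowers $\sum_{i>n}\nu_i$, or stays in the orbit and lowers $\sum i\nu_i$. So
this order is admissible.

Let $\nu$ be the last point of an orbit in $M$, with level sequence $a$. Then
$\nu$ is weakly increasing on each group of indices. Its inversions are exactly
the pairs with $s_i-s_j\ge2$. Also, $0<z_i-z_j<N$ exactly when $s_i=s_j+1$, or
$s_i=s_j$ and $i>j$. Therefore
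$$
\prod_i\,[b_i+1]=\prod_s\,[a_{s-1}+1]\cdots[a_{s-1}+a_s].
$$
The stabilizer $\Gamma=\prod_sS_{a_s}$ of $\nu$ in $W$ fixes $g_\nu$. Let
$\Delta_\Gamma$ be the product of the Vandermonde determinants of the levels.
The ring $R$ is free over $R^\Gamma$, with graded rank
$\prod_s[1][2]\cdots[a_s]$, and $\Delta_\Gamma R^\Gamma$ is a direct summand.
Since $I$ is generated by elements of $R^\Gamma$, we have
$g_\nu H=R\otimes_{R^\Gamma}g_\nu H^\Gamma$. By~\eqref{eq:Q}, the space
$Y=\Delta_\Gamma\,g_\nu H^\Gamma$ has Hilbert polynomial
$$
q^{\deg\Delta_\Gamma+\deg g_\nu}\prod_s\qb{a_{s-1}+a_s}{a_s}.
$$

Let $c$ run over a homogeneous basis of $Y$. By Theorem~\ref{th:der} there is a
homogeneous $f$ with $\pa^\nu f\equiv c$ and $\pa^\mu f\in I$ for all
$\mu\prec\nu$. Define $f_c\in R^W$ by
$$
\Delta f_c=\sum_{\sigma\in W}\sgn(\sigma)\,\sigma f.
$$
Then $\pa^\mu(\Delta f_c)\in I$ for all $\mu$ in earlier orbits. Only the
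elements $\sigma\in\Gamma$ contribute to $\pa^\nu(\Delta f_c)$ modulo $I$, so
$\pa^\nu(\Delta f_c)\equiv|\Gamma|\,c$. It follows that the polynomials $f_c$,
taken for all orbits in $M$, are independent modulo $J$.

It remains to find their degrees. The difference
$\deg\Delta-\deg\Delta_\Gamma$ is the number of inversions within the two
groups. Hence $|\nu|+\deg\Delta_\Gamma+\deg g_\nu-\deg\Delta=e(a)$, and the
degrees of the $f_c$ for the given orbit have the generating function $F_a(q)$.
\endproof

The last lemma passes from matrices of forms to their eigenvalues. It uses the
following theorem of Harish-Chandra~\cite{HC}. Let $p$ and $f$ be invariant
polynomials on a reductive Lie algebra, identified with its dual, and let a bar
denote restriction to a Cartan subalgebra. If $\Delta$ is the product of the
positive roots, then
\begin{equation}
\label{eq:HC}
\Delta\cdot\overline{p(\pa)f}=\bar p(\pa)(\Delta\bar f).
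\end{equation}

\begin{lemma}
\label{le:radial}
If $f\in R^W$ and $f(\Theta_1,\Theta_2)=0$, then $f\in J$.
\end{lemma}

\proof
The entries of the curvature matrices are nilpotent, so we may work with formal
power series. We keep the letter $I$ for the extended ideal; the quotient is
still $H$. Let $\Theta^{(j)}$ be the pair $(\Theta_1,\Theta_2)$ for a third
bundle of rank $j$. Let $\cK_j$ be the space of all $\Delta f$, where $f$ is a
$W$-invariant series with $f(\Theta^{(j)})=0$. It is stable under
multiplication by $W$-invariant series. We claim that
\begin{equation}
\label{eq:K}
\cK_0\subseteq I,\qquad \pa_1\pa_2\cdots\pa_N\,\cK_j\subseteq\cK_{j-1}.
\end{equation}
The first inclusion holds because a relation among the Chern forms on the
Grassmannian is a relation in cohomology, and so lies in $I$ by Borel's
theorem~\cite{Bo}. For the second, Proposition~\ref{pr:curv} gives
$$
\Theta^{(j)}=\Theta^{(j-1)}-(u\wedge v,\ u'\wedge v'),
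$$
where the columns $u,u'$ and the rows $v,v'$ consist of $2N$ new independent
one-forms. By Taylor's formula, the coefficient of the product of all the new
forms in $f(\Theta^{(j)})$ is $\pm(Df)(\Theta^{(j-1)})$. Here
$D=\det(\pa/\pa\xi)\det(\pa/\pa\xi')$ acts on functions of
$(\xi,\xi')\in\gl_n\oplus\gl_m$. By~\eqref{eq:HC},
$\Delta\cdot Df=\pa_1\cdots\pa_N(\Delta f)$ on diagonal matrices. This
proves~\eqref{eq:K}.

Now let $\Phi=\Delta f\in\cK_k$. Suppose that $A$ and $A'$ are ordinary
differential operators of the form $\psi_0\,\pa\,\psi_1\,\pa\cdots\pa\,\psi_k$,
with $\psi_l\in\C[[x]]$. Applying~\eqref{eq:K} $k$ times, with multiplications
by invariant series in between, we get
\begin{equation}
\label{eq:A}
A(x_1)\cdots A(x_n)\,A'(x_{n+1})\cdots A'(x_N)\,\Phi\in I.
\end{equation}
Every operator $A$ of order $k$ with invertible leading coefficient has this
form. Indeed, if $k\ge1$, the equation $Ay=0$ has a formal solution with
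$y(0)=1$. Then $A\circ y$ kills the constants, so $A=A_1\,\pa\,y^{-1}$ with
$A_1$ of order $k-1$ and invertible leading coefficient, and we use induction.

The left side of~\eqref{eq:A}, as an element of $H$, depends polynomially on
$A$ and $A'$. Adding generic multiples of $\pa^k$, we see that~\eqref{eq:A}
holds for all operators of order at most $k$. Polarize it, and substitute the
operators $x^{\mu_i}\pa^{\nu_i}$, where $\mu\in\Z_{\ge0}^N$ and $\nu\in M$.
Since $\Phi$ is antisymmetric under $W$, the result is
$$
\sum_{\sigma\in W}\sgn(\sigma)\,\sigma(x^\mu\,\pa^\nu\Phi)\in I.
$$
The group $W$ acts on the top component of $H$ by the sign. So the top
component of the class of $x^\mu\,\pa^\nu\Phi$ vanishes for every $\mu$. By
Poincar\'e duality, $\pa^\nu\Phi\in I$.
\endproof

\proofof{Theorems~\ref{th:main}, \ref{th:rel}, and~\ref{th:spin}}
By Lemma~\ref{le:radial}, the kernel of the surjection $R^W\to\CC_{n,m,k}$ is
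contained in $J$. This gives the second inequality in~\eqref{eq:chain}. The
others are Lemmas~\ref{le:cliff}, \ref{le:types}, and~\ref{le:lower}. Hence all
of them are equalities. Together with Lemma~\ref{le:cliff}, this proves
Theorem~\ref{th:spin}. It also shows that the kernel is $J$, which is
Theorem~\ref{th:rel}. Finally, the inequality of Lemma~\ref{le:lower} is an
equality at $q=1$, and hence in every degree. With Lemma~\ref{le:burn}(a) this
gives Theorem~\ref{th:main}.
\endproof

\section{Remarks and Open Problems}

The study of these algebras goes back to a question of Arnold~\cite{Ar}. For
complete flags, B.~Shapiro and M.~Shapiro~\cite{SS} found the relations among
the curvature forms of any collection of tautological line bundles. The case
$n=m=1$ is contained in their work, and their Lemma~2.9 is the model for
Theorem~\ref{th:rel}. The case $k=0$ is Borel's theorem for Grassmannians. The
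algebras $\cC(L,U)$ for a torus $L$, described in~\cite{PSS}, are now called
external zonotopal algebras; see~\cite{PS,AP,HR}. The comparison of exterior
and Clifford algebras in Lemma~\ref{le:cliff} is in the spirit of Kostant's
work~\cite{Ko} on the adjoint representation.

The rings $R/(I:g_h)$ are the cohomology rings of regular nilpotent Hessenberg
varieties~\cite{AHHM,AHMMS}. The closest predecessor of Theorem~\ref{th:der}
that we know is due to Carlsson and Oblomkov~\cite{CO}. Using affine Springer
fibers, they filtered the diagonal coinvariant algebra so that the quotients
are principal ideals of $H$ of a similar shape. Our numbers $b_i+1$ are
analogues of the schedule numbers in their formula. The case $|\nu|=1$ of
Theorem~\ref{th:der} concerns the K\"ahler differentials of $H$. Their Hilbert
series is part of the theorem of Rhoades and Wilson on superspace
coinvariants~\cite{RW}; see also~\cite{ACKMR}. Passing to top degree components
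on a finite set of points, as in Lemma~\ref{le:upper}, is the method used
in~\cite{GP} and~\cite{HR}. The burning procedure resembles Dhar's algorithm
for parking functions and Haglund's bounce paths.

The problem for an arbitrary $G/P$ remains open. For two-step flags in which
all three bundles have rank at least two, our results describe the subalgebras
generated by any two of the bundles, but not the whole of $\CC(X)$. We
conjecture that the bound in Theorem~\ref{th:spin} is attained by $\CC(X)$ for
every partial flag manifold of $\GL_d$. Besides the cases proved here, this
holds for complete flags. There $\dim\CC(X)$ is the number of
forests~\cite{PSS}, while $t(L,U)$ is the number of score vectors of
tournaments, and these numbers agree~\cite{KW}. In other types the bound can be
strict. For $G/B$ of type $B_2$ there are $11$ independent sets of positive
roots, and $\Ext U$ has $12$ distinct weights.

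It would also be useful to have an explicit basis. Do the products of Schur
forms $s_\alpha(E_1)\,s_\beta(E_2)$, over the pairs in Theorem~\ref{th:main},
form a basis of $\CC_{n,m,k}$?

\end{document}
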